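\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[]{Almost logarithmic queues in repeated balls-into-bins on regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a closed network of $n$ single-server stations located at the vertices of a connected regular graph. In every round, each nonempty station sends one job to a uniformly chosen neighbor. This is the repeated balls-into-bins process, whose maximum load was conjectured by Becchetti, Clementi, Natale, Pasquale and Posta to remain $O(\log n)$ on every regular graph. We prove the conjectured bound up to a factor $(\log n)^{o(1)}$. With $O(n)$ jobs, the maximum load is at most
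\[
(\log n)^{1+o(1)}
\]
with high probability, uniformly over the graph. This holds at every time from a bounded initial condition, and at every time after $n^3$ rounds from an arbitrary one. The exponent $1$ is optimal. The proof approximates the cumulative idleness by a convex deterministic recursion. It rests on a decoupling estimate that replaces correlated queue lengths by independent ones, and on a coupling in which the same routing labels are read on two different clocks.
\end{abstract}

\subjclass[2020]{60K25, 60K35, 60J10, 68W20}
\keywords{Repeated balls-into-bins; closed queueing networks; maximum load; self-stabilization; decoupling; second-class particles}

\maketitle

\section{Introduction}

This paper is concerned with the longest queue in a closed network with unit service times and random routing along a regular graph. With exponential service times the network would have a product-form stationary law. With unit service times there is no such formula, and queues may be correlated over long distances. Becchetti et al.\ \cite[Section 4]{BCNPP} conjectured that the maximum load nevertheless stays logarithmic for a long period on any regular graph. We show that it is at most $(\log n)^{1+o(1)}$. This determines the optimal exponent, but stops short of the bound $O(\log n)$ itself.

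\subsection{Network structure}

Fix a connected regular simple graph on $[n]=\{1,\dots,n\}$, $n\ge3$. Let $P$ be the symmetric transition matrix of its simple random walk, and let $R=I-P$. We are given independent \emph{labels} $\xi_j(s)$, $j\in[n]$, $s\in\Z_+$, where $\xi_j(s)$ is uniform over the neighbors of $j$. In round $s$, a nonempty station $j$ sends one job to $\xi_j(s)$. The queue lengths thus satisfy
\begin{equation}\label{dyn}
X_i(s+1)=X_i(s)-B_i(s)+\sum_{j}B_j(s)1_{\{\xi_j(s)=i\}},
\qquad B_i(s)=1_{\{X_i(s)>0\}}.
\end{equation}
The cumulative idleness of station $i$ is $L_i(t)=\sum_{s<t}(1-B_i(s))$.

\subsection{The approximating recursion}

For $x\in\Z_+^n$ and $\mu\in\R_+^n$, define vectors in $\R^n$ by
\[
\Lambda_t(x)=\E[L(t)\mid X(0)=x],\qquad H_t(\mu)=\E\Lambda_t(Y),
\]
where $Y$ has independent Poisson coordinates with means $\mu_j$. Started from $Y$, the network has mean queue lengths $\mu+RH_t(\mu)$ at time $t$. Given a block length $\ell$ and $\mu_0\in\R_+^n$, let
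\begin{equation}\label{rec}
\mu_{w+1}=\mu_w+RH_\ell(\mu_w),\qquad
F_w=\sum_{r<w}H_\ell(\mu_r),\qquad w\in\Z_+.
\end{equation}
This describes a network whose queue lengths are replaced, every $\ell$ rounds, by independent Poisson variables with the same means. We will see that $F_w$ approximates $L(w\ell)$ on every graph, and that $H_\ell$ is convex.

\subsection{Main result}

\begin{theorem}\label{th1}
For all $\rho,\eta,b>0$ there is $n_0$ with the following property. On every connected regular graph with $n\ge n_0$ vertices, and for every initial condition with at most $\rho n$ jobs,
\begin{equation}\label{main}
\PP\Big(\max_{i\in[n]}X_i(t)>(\log n)^{1+\eta}\Big)\le n^{-b}
\end{equation}
for all $t\ge n^3$. If $\max_iX_i(0)\le\rho$, then \eqref{main} holds for all $t\ge0$.
\end{theorem}

A union bound extends \eqref{main} to any period of polynomial length. The estimate also holds under every stationary law with at most $\rho n$ jobs. The exponent $1$ cannot be lowered, since on the complete graph a single round from one job per station already creates a queue of order $\log n/\log\log n$.

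A long queue keeps its station busy for a long time. It therefore suffices to show that each station idles for a fixed fraction of a suitably short window. We reach this window through a decreasing sequence of time scales. Concentration controls the total idleness over a long window, but to pass to a shorter one we must know that the expected idleness is evenly spread in time. Two estimates provide this. The first loses almost nothing, but applies only above a polylogarithmic scale. The second applies at the remaining scales. It degrades the constants at each use, and is used a bounded number of times.

\begin{remark}
The factor $(\log n)^\eta$ is the price of using the second estimate only a bounded number of times. We do not know how to remove it, so the conjecture of \cite{BCNPP} in its exact form is not proved here.
\end{remark}

\begin{remark}
Under the first-in-first-out discipline, a job waits no longer than the length of the queue it joins, and the stations it visits form a simple random walk. Let $t_{\rm cov}$ be the expected cover time of that walk from the worst starting point. It is polynomial in $n$, and by Markov's inequality $O(t_{\rm cov}\log n)$ steps suffice for all jobs to cover the graph with high probability. From a bounded initial condition, Theorem \ref{th1} then shows that every job visits every station within $t_{\rm cov}(\log n)^{2+o(1)}$ rounds with high probability.
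\end{remark}

\subsection{Related work}

For uniform routing among all $n$ stations, the bound $O(\log n)$ and self-stabilization were proved in \cite{BCNPP}. Los and Sauerwald \cite{LS} showed that the order is $(m/n)\log n$ for $m$ jobs, when $n\le m\le n^{O(1)}$. Propagation of chaos and mixing were studied in \cite{CP1,CP2}. These works use the fact that all stations face the same arrival rate. For general regular graphs, the only published bound we know of is $O(\sqrt t)$ after $t$ rounds. It is discussed in \cite[Section 4]{BCNPP}, where the obstacle is identified as the distribution of the empty stations across the graph.

Also related is the work of Atar \cite{Atar} on mean-field Jackson networks in heavy traffic. There the stations interact through their cumulative idleness, as in the reflection problem of \cite{HR}. The routing noise is decoupled by keeping the destination labels and reading them on a new clock, and the resulting error is propagated by a contraction in the supremum norm. As in \cite{Atar}, we write the dynamics in terms of idleness. In our setting the routing matrix may be sparse, so the noises do not become independent, and no jobs leave, so there is no strict contraction. We decouple the queue lengths at the ends of long blocks, and measure the error only through its effect on idleness. A different change of clock is used to compare the network with a time-shifted copy of itself.

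Several other ideas are classical. Following extra jobs, and cancelling discrepancies of opposite signs, goes back to \cite{Liggett,Andjel}. Concavity of throughput in the population was proved for product-form networks in \cite{SY}. Lemma \ref{lem-one} is modeled on the one-sided bounds for time derivatives in nonlinear diffusion \cite{AB,BC}. The small additions of jobs used below are a form of the sprinkling method of percolation theory.

\subsection{Further notation}

Let $e_j$ be the coordinate vectors, $\one$ the all-ones vector, $\lan\cdot,\cdot\ran$ the inner product and $|y|=\sum_j|y_j|$. Inequalities and products of vectors are coordinatewise, and we write $y_j$ or $y(j)$. The variance of $y$ at a uniformly chosen neighbor of $j$ is denoted by $\Var_j(y)$. The letters $C,c$ denote positive constants, absolute unless stated otherwise.

Set $\la=\log n$. A quantity is \emph{negligible} if it is $O(n^{-b})$ for every $b$, uniformly in the graph, states and times under consideration. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability.

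\subsection{Organization of the paper}

Section \ref{sec2} contains an equation for the network, facts about stopped random walks, the convexity of the mean idleness, and a first concentration bound. Section \ref{sec3} states four lemmas, proves them in turn, and deduces Theorem \ref{th1}.

\section{Toolbox}\label{sec2}

\subsection{An equation for the perturbed network}

We will perturb \eqref{dyn} in two ways. A \emph{protocol} specifies, for each round, a set of \emph{blocked} stations, which send nothing in that round. It also specifies intensities $\theta_s\ge0$ with $|\theta|=\sum_s\theta_s\le1$. Just before round $s$, every station receives an independent Poisson$(\theta_s)$ number of new jobs, which are counted in $X(s)$. We call this a \emph{sprinkling}.

Under a protocol, $B_j(s)$ indicates that $j$ sends a job in round $s$, and $L$, $\Lambda_t$, $H_t$ are defined as before, with the initial state taken before any sprinkling. When no protocol is mentioned, there is no blocking and no sprinkling. If $J(t)$ counts the jobs sprinkled up to time $t$, then
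\begin{equation}\label{eq}
X(t)=x+RL(t)+Z(t)+J(t),
\end{equation}
where $x$ is the initial state and
\[
Z(t)=\sum_{s<t}\zeta(s),\qquad \zeta(s)=\sum_jB_j(s)(e_{\xi_j(s)}-Pe_j).
\]
The dynamics are monotone. With the same labels and blocked sets, a network that starts with more jobs and receives more jobs has longer queues at all times, and fewer idle rounds in every interval.

\subsection{Stopped walks}

Let $S$ be the simple random walk from $i$, and let $\E^S$ denote expectation over $S$ and any auxiliary randomization. For $T\ge1$ put
\[
G_T=\sum_{s\ge0}(1-1/T)^sP^s,\qquad \gamma_i(T)=G_T(i,i),\qquad \nu_i(T)=T/\gamma_i(T).
\]
Then $RG_T=I-T^{-1}PG_T$, and $G_T(i,j)\le\gamma_i(T)$ by symmetry. If $\tau_i^+$ is the return time to $i$, the renewal equation gives $\nu_i(T)=\sum_s(1-1/T)^s\PP(\tau_i^+>s)$. Thus $\gamma_i$ and $\nu_i$ are both nondecreasing, and $\nu_i(T)\le T$.

On a connected regular graph, $\sum_{s<T}P^s(i,i)\le5\sqrt T$ for $T<5n^2$ \cite[Proposition 6.16]{AF}. Splitting longer intervals into pieces gives
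\begin{equation}\label{green}
\gamma_i(T)\le C(\sqrt T+T/n),\quad\text{and so}\quad \gamma_i(T)\le CT^{2/3}\ \text{ for }T\le n^3.
\end{equation}

Let $\calS_T(i)$ be the convex set of vectors $g=\E^S\sum_{s<N}e_{S_s}$, where $N\le T$ is a randomized stopping time. For such $g$,
\[
m(g):=e_i-Rg
\]
is the law of $S_N$. For $T\ge2$ we have
\begin{equation}\label{Sprop}
0\le g_j\le4\gamma_i(T),\qquad |g|\le T,\qquad
\sum_j\Var_j(g)\le8\gamma_i(T),\qquad |g|\le4\nu_i(T)g_i.
\end{equation}
The first bound uses $(1-1/T)^s\ge1/4$ for $s\le T$. The third follows from $\sum_j\Var_j(g)=\lan g,(I-P^2)g\ran\le2\lan g,Rg\ran\le2g_i$. For the fourth, split the path at its visits to $i$ to get $\E^SN\le g_i\,\E[\tau_i^+\wedge T]$.

An \emph{$r$-chain} is a sequence of randomized stopping times $N_1,\dots,N_W$ with $0\le N_w-N_{w-1}\le r$, where $N_0=0$.

\begin{lemma}\label{lem-chain}
Let $f_1,\dots,f_W$ be nonnegative random vectors, independent of $S$, such that $\E\exp(\sum_wf_w(j_w)/s)\le A^W$ for all $j_1,\dots,j_W$. Let $Y$ be the supremum over $r$-chains of $\sum_w\E^Sf_w(S_{N_w})$, computed with the $f_w$ fixed. Then $\E e^{Y/s}\le(A(r+1))^W$.
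\end{lemma}

\begin{proof}
We have $Y\le\E^S\max\sum_wf_w(S_{n_w})$, the maximum being over the $(r+1)^W$ deterministic $r$-chains. Apply Jensen's inequality and bound the maximum of the exponentials by their sum.
\end{proof}

\subsection{The response to extra jobs}

Fix a protocol, a time $t$ and a station $i$. Write $\Lambda=\Lambda_{t,i}$ and
\[
g_j(x)=\Lambda(x)-\Lambda(x+e_j),\qquad M_{jk}(x)=g_j(x)-g_j(x+e_k).
\]

\begin{lemma}\label{lem-resp}
\begin{itemize}
\item[(a)] $g(x)\in\calS_t(i)$, and $M(x)$ is positive semidefinite with nonnegative entries.
\item[(b)] $\lan g(x),x\ran\le\sum_{j:x_j>0}x_jg_j(x-e_j)\le t$.
\item[(c)] Adding a sprinkling of intensity $\beta$ at time $s\le t$ lowers $\Lambda$ by an amount in $[0,\beta(t-s)]$. Advancing it by one round lowers $\Lambda$ by an amount in $[0,\beta]$.
\item[(d)] If blocking occurs in $q$ rounds, removing all blocking lowers $\Lambda$ by an amount in $[0,q]$.
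\end{itemize}
\end{lemma}

\begin{proof}
(a) We use induction, adding one operation at the beginning of the protocol. With no rounds, $g=0$ and $M=0$. A sprinkling averages $g$ and $M$ over translates of $x$, which preserves the claim.

Consider a round. Let $X'$ be the state it produces from $x$, and let $g',M'$ refer to the rest of the protocol. Put $\chi_j=1$ if $x_j=0$ and $j$ is not blocked, and $\chi_j=0$ otherwise. An extra job at $j$ stays put if $\chi_j=0$. If $\chi_j=1$, it removes one idle round at $j$ and moves according to $\xi_j$, a label on which $X'$ does not depend. Hence
\begin{equation}\label{grec}
g(x)=\E\big[g'(X')+\chi\,m(g'(X'))\big].
\end{equation}
The vector in brackets corresponds to taking one more step with probability $\chi(S_N)$. So $g(x)\in\calS_t(i)$.

Let $Q$ be the stochastic matrix whose $j$th row is that of $I$ if $\chi_j=0$ and that of $P$ otherwise. Two extra jobs move independently according to $Q$, unless both start at a station $j$ with $\chi_j=1$. In that case one moves and the other stays. Keeping the second job at $j$, instead of moving it, raises $\Lambda$ by $\E\,m_j(g'(X'+e_{\xi_j}))$. Therefore
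\[
M(x)=\E[QM'(X')Q^\top]+\operatorname{diag}\big(\chi_j\,\E\,m_j(g'(X'+e_{\xi_j}))\big).
\]
The diagonal term is nonnegative, and the induction is complete.

(b) By (a), $g$ is nonincreasing in $x$. Remove the jobs one at a time. Each removal at $j$ raises $\Lambda$ by at least $g_j(x-e_j)$, and the total increase is at most $t$.

(c) Let $g^s$ be the vector $g$ for the protocol remaining at time $s$, evaluated at $X(s)$. Then $\partial\Lambda/\partial\theta_s=-\E|g^s|\in[-(t-s),0]$. By \eqref{grec}, $\E|g^s|-\E|g^{s+1}|\in[0,1]$. For the second claim, transfer the intensity continuously from time $s+1$ to time $s$.

(d) Blocking one more nonempty station $j$ raises $\Lambda$ by the mean of $m_j(g')\ge0$, with $g'$ evaluated at the state without the job concerned. It remains to bound the effect of the last round with blocking, and to iterate. That effect is largest when all stations are blocked. Doing so amounts to adding one idle round, advancing the later sprinklings by one round, and shortening the horizon by one. The last two changes do not raise $\Lambda$.
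\end{proof}

Differentiating a Poisson expectation in its mean produces a forward difference. So $H_{t,i}$ has gradient $-\E g(Y)$ and Hessian $\E M(Y)$, and is convex. Let $\Gamma_t(\mu)$ be the matrix with rows $-\nabla H_{t,i}(\mu)\in\calS_t(i)$. Then
\begin{equation}\label{cvx}
H_t(\mu')\ge H_t(\mu)-\Gamma_t(\mu)(\mu'-\mu),\qquad \Gamma_t(\mu)\mu\le t\one,
\end{equation}
where the second inequality is the case $\mu'=0$ of the first. Moreover, $K_t(\mu):=I-\Gamma_t(\mu)R$ is a stochastic matrix. In particular, whenever $\mu$ and $\mu+Ru$ are nonnegative,
\begin{equation}\label{maxp}
K_t(\mu)u\ \le\ u+H_t(\mu+Ru)-H_t(\mu)\ \le\ K_t(\mu+Ru)u.
\end{equation}

\subsection{Fluctuations}

Let $\sigma(T)=C_0T^{9/10}$, where $C_0$ is an absolute constant large enough for Lemmas \ref{lem-conc} and \ref{lem-dec}.

\begin{lemma}\label{lem-conc}
Let $2\le T\le n^3$ and $t\le T$. For any protocol and any deterministic initial state, each of the variables $Y=L_i(t)$, $(G_TZ(t))_i$, $(G_TJ(t))_i$ satisfies
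$\E\exp(|Y-\E Y|/\sigma(T))\le2$.
\end{lemma}

\begin{proof}
Reveal the labels one at a time in chronological order, and reveal each sprinkling as a Poisson process. With $\gamma=\gamma_i(T)$, the Doob martingale of $Y$ has jumps at most $4\gamma$. We show that at every stage the conditional variance of $Y$ is at most $CT\gamma$. Then, by Kolmogorov's inequality, from any stopping time the martingale moves a further distance $C'\sqrt{T\gamma}$ with probability at most $1/2$. Iterating gives exponential tails on the scale $\sqrt{T\gamma}\le CT^{5/6}$, as required.

For $(G_TZ)_i$, each round contributes at most $2\lan G_Te_i,RG_Te_i\ran\le2\gamma$ to the variance. For $(G_TJ)_i$, the variance is at most $\sum_jG_T(i,j)^2\le T\gamma$.

Let $Y=L_i(t)$. By the Poisson Poincar\'e inequality and \eqref{Sprop}, a sprinkling of intensity $\beta$ contributes at most $4\beta T\gamma$. Consider a round, with outcome $X'$, and let $g,M$ refer to the rest of the protocol. For a sending station $j$ let $X^j=X'-e_{\xi_j}$, which does not depend on $\xi_j$. By the Efron--Stein inequality \cite{BLM}, the round contributes at most $\sum_j\E\Var_j(g(X^j))$. Now $g(X^j)=g(X')+M(X^j)e_{\xi_j}$, and $M_{kk}\le g_k\le4\gamma$. The Cauchy--Schwarz inequality for $M(X^j)$ gives
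\[
\Var_j(M(X^j)e_{\xi_j})\le4\gamma q_j,\qquad
q_j:=\sum_kP_{jk}\lan e_k-Pe_j,M(X^j)(e_k-Pe_j)\ran.
\]
Averaging over $\xi_j$ shows that $\E q_j=\E\lan g(X'),Pe_j-e_{\xi_j}\ran$. By \eqref{Sprop}, the round therefore contributes at most
\[
16\gamma+8\gamma\,\E\lan g(X'),-\zeta\ran.
\]
The same bound applies to the unrevealed part of a round, with $\zeta$ restricted to the unrevealed labels. In that case we simply use $\lan g,-\zeta\ran\le|g|\le T$.

For the complete rounds we telescope. Let $X$ be the state before the round and $g^-$ the vector $g$ before the round. Since $\chi X=0$, \eqref{grec} gives $\E\lan g(X'),X\ran=\E\lan g^-(X),X\ran$. Since $X'=X-RB+\zeta$ and $-\lan Rg,B\ran\le1$,
\[
\E\lan g(X'),-\zeta\ran\le\E\lan g^-(X),X\ran-\E\lan g(X'),X'\ran+1.
\]
Across a sprinkling of intensity $\beta$, the quantity $\E\lan g,X\ran$ increases by at most $\beta T$. This follows from the Poisson identity $\E[Nf(N)]=\beta\E f(N+1)$ and the monotonicity of $g$. By Lemma \ref{lem-resp}(b), the sum of $\E\lan g(X'),-\zeta\ran$ over the remaining rounds is at most $3T$.
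\end{proof}

\section{Proof of main result}\label{sec3}

Theorem \ref{th1} rests on four lemmas. The first says that queue lengths can be replaced by independent Poisson variables, at a cost that does not depend on their size.

\begin{lemma}\label{lem-dec}
For any protocol, $x\in\Z_+^n$, $2\le T\le n^3$ and $t\le T$,
\[
0\le H_t(x)-\Lambda_t(x)\le\sigma(T)\one.
\]
\end{lemma}

The second compares the network with the recursion \eqref{rec}.

\begin{lemma}\label{lem-fluid}
Let $2\le\ell\le T\le n^3$, $W\le T/\ell$, and $X(0)=\mu_0\in\Z_+^n$. For every $i$ and $k\ge1$, with probability at least $1-2e^{-k}$,
\[
|L_i(W\ell)-F_{W,i}|\le C\Big(T\ell^{-1/10}\log\ell+k\ell^{9/10}+\sqrt{kT\gamma_i(T)}+k\gamma_i(T)\Big).
\]
In particular,
\begin{equation}\label{fluidmean}
|\Lambda_{W\ell,i}(\mu_0)-F_{W,i}|\le C(T\ell^{-1/10}\log\ell+T^{5/6}).
\end{equation}
\end{lemma}

The third says that, in the recursion, idleness cannot stop abruptly.

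\begin{lemma}\label{lem-one}
For every $\eps\in(0,1]$ there is an integer $C_\eps$ such that, for $C_\eps\le\ell\le n^3$ and all $\mu_0$, $i$ and $W\ge1$,
\[
F_{W,i}\ge\eps W\ell\quad\text{implies}\quad F_{W+C_\eps,i}-F_{W,i}\ge\ell.
\]
\end{lemma}

The fourth handles long time scales and needs a definition. Let $\tau_T=\lceil T^{0.95}\rceil$. For $T\ge\la^{300}$, let $\theta^T$ consist of $q$ sprinklings of intensity $\beta$ at times $0,h,\dots,(q-1)h$, where
\begin{equation}\label{param}
q=\lceil\la^2\rceil,\qquad \beta=T^{-0.04},\qquad h=\lfloor T/(4q)\rfloor.
\end{equation}
For $T<\la^{300}$ let $\theta^T=0$. For large $n$ we have $|\theta^T|\le T^{-0.03}$. Write $\Lambda_t(x;\theta)$ for the mean idleness under the sprinklings $\theta$, without blocking. Call $x$ \emph{$(\eps,T)$-regular} if
\[
\Lambda_{s+\tau_T}(x;\theta^T)-\Lambda_s(x;\theta^T)\ge\eps\tau_T\one,\qquad 0\le s\le T-\tau_T.
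\]

\begin{lemma}\label{lem-reg}
For every $\rho'$ there are $\eps_0>0$ and $T_*$ such that the following holds for large $n$.
\begin{itemize}
\item[(a)] If $T_*\le T\le n^3$ and $\sum_{s<u}P^sx\le\rho'u\one$ for all $u\ge T^{2/3}$, then $x$ is $(\eps_0,T)$-regular.
\item[(b)] Let $\la^{300}\le T\le n^3$ and $T'=\lceil T^{0.97}\rceil$. Suppose that $X(0)=x$ is $(\eps,T)$-regular, with $\eps\ge\eps_0/2$ and $|x|\le\rho'n$. Then w.o.p.\ $X(T-T')$ is $(\eps-T^{-0.005},T')$-regular.
\end{itemize}
\end{lemma}

These lemmas are proved in Sections \ref{s31}--\ref{s34}, and the theorem in Section \ref{s35}.

\subsection{Proof of Lemma \ref{lem-dec} (Decoupling the queue lengths)}\label{s31}

Fix $i$ and use the notation of Lemma \ref{lem-resp}. For $p\in[0,1]$, remove each job of $x$ independently with probability $p$, and add independent Poisson$(px_j)$ numbers of jobs. Call the result $Y$, and put $\phi(p)=\E\Lambda(Y)$. We must bound $\phi(1)-\phi(0)$.

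Let $Y^j$ be $Y$ conditioned on the removal of a specified original job at $j$. Let $\omega_j$ be the number of jobs removed at $j$, minus $px_j$. Differentiating, and then conditioning on one removal indicator at a time, gives
\begin{equation}\label{phi}
\phi'(p)=\sum_jx_j\big(\E g_j(Y^j)-\E g_j(Y)\big)=p^{-1}\E\lan g(Y),\omega\ran.
\end{equation}
The middle expression is nonnegative because $g$ is nonincreasing. By Lemma \ref{lem-resp}(b), it is also at most
\[
(1-p)^{-1}\E\sum_{j:Y_j>0}Y_jg_j(Y-e_j)\le T/(1-p).
\]
Thus $\phi(1/T)-\phi(0)\le2$.

For larger $p$, put $v=p(1-p)x$. The $\omega_j$ are independent, and $\E e^{u\omega_j}\le e^{u^2v_j}$ for $0\le u\le1$. Let $\delta=T^{-1/6}/2$. Fix a path $S_0,\dots,S_{T-1}$, and let $n_*$ be its largest number of visits to a single vertex. For each $N\le T$,
\[
\E\exp\Big(\frac{\delta}{n_*}\sum_{s<N}(\omega-\delta v)(S_s)\Big)\le1.
\]
So the maximum of these sums over $N$ has mean at most $n_*\delta^{-1}\log(T+1)$. By \eqref{green} and the Markov property, the number of visits to $S_s$ between times $s$ and $T$ has exponential tails on the scale $T^{2/3}$. A union bound over $s$ gives $\E^Sn_*\le CT^{2/3}\log T$. Consequently,
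\[
\E\sup_{g\in\calS_T(i)}\lan g,\omega-\delta v\ran\le C\delta^{-1}T^{2/3}\log^2T.
\]
Next, $(1-p)x\le Y+\omega$ and $\lan g(Y),Y\ran\le T$, so $\lan g(Y),v\ran\le pT+p\lan g(Y),\omega\ran$. Hence
\[
(1-\delta p)\,\E\lan g(Y),\omega\ran\le C\delta^{-1}T^{2/3}\log^2T+\delta pT.
\]
Inserting this in \eqref{phi} and integrating over $[1/T,1]$ gives $\phi(1)-\phi(0)\le CT^{5/6}\log^3T\le\sigma(T)$.
\qed

\subsection{Proof of Lemma \ref{lem-fluid} (Comparing with the recursion)}\label{s32}

Put
\[
U_w=L(w\ell)-F_w,\qquad D_w=L((w+1)\ell)-L(w\ell)-H_\ell(X(w\ell)).
\]
By \eqref{eq} and \eqref{rec}, $X(w\ell)-\mu_w=RU_w+Z(w\ell)$. Let $\bar\Gamma_w$ be the average of $\Gamma_\ell$ over the segment joining $\mu_w$ to $X(w\ell)$, and let $\bar K_w=I-\bar\Gamma_wR$. Then
\[
U_{w+1}=\bar K_wU_w-\bar\Gamma_wZ(w\ell)+D_w.
\]
Define row vectors by $m_W=e_i$, $m_w=m_{w+1}\bar K_w$ and $f_w=m_{w+1}\bar\Gamma_w$. Iterating,
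\begin{equation}\label{U}
U_{W,i}=\sum_{w<W}\lan m_{w+1},D_w\ran-\sum_{w<W}\lan f_w,Z(w\ell)\ran.
\end{equation}
The $j$th row of $\bar\Gamma_w$ belongs to $\calS_\ell(j)$. Running the corresponding stopping rules one after another, for $w=W-1,\dots,0$, produces an $\ell$-chain. For this chain, $m_w$ is the law of $S_{N_{W-w}}$, and $f_w$ is the mean occupation measure of $S$ during $[N_{W-w-1},N_{W-w})$.

By Lemmas \ref{lem-conc} and \ref{lem-dec}, the conditional mean of $\exp(|D_w(j)|/\sigma(\ell))$ given the past at time $w\ell$ is at most $2e$. By Lemma \ref{lem-chain}, with probability at least $1-e^{-k}$ the first sum in \eqref{U} is bounded in absolute value by $\sigma(\ell)(CW\log\ell+k)$.

The second sum is bounded in absolute value by
\[
Y(\zeta)=\sup\Big|\sum_{w<W}\lan f_w,Z(w\ell)\ran\Big|=\sup\Big|\sum_{s<W\ell}\lan g^s,\zeta(s)\ran\Big|,
\qquad g^s=\sum_{w:w\ell>s}f_w.
\]
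Here the supremum is over all $\ell$-chains, and each $g^s$ lies in $\calS_T(i)$. Let $\zeta^\circ(s)$ be $\zeta(s)$ with every $B_j$ replaced by $1$. Given the past, $\zeta^\circ(s)-\zeta(s)$ is centered and independent of $\zeta(s)$. As $Y$ is convex, we may replace the rounds one at a time, starting from the last, and Jensen's inequality gives
\[
\E e^{uY(\zeta)}\le\E e^{uY(\zeta^\circ)},\qquad u>0.
\]

We use the following consequence of \cite[Theorem 1.1]{KR}. Let $Y$ be the supremum, over a countable family, of sums of centered functions of independent variables. Suppose that each term is bounded by $a$ and each sum has variance at most $v$. Then $\log\E e^{uY}\le C(u\E Y+u^2v)$ for $0<u\le c/a$. By \eqref{Sprop}, this applies to $Y(\zeta^\circ)$, using a countable dense subfamily, with $a=4\gamma_i(T)$ and $v=8T\gamma_i(T)$. So with probability at least $1-e^{-k}$,
\[
Y(\zeta)\le C\Big(\E Y(\zeta^\circ)+\sqrt{kT\gamma_i(T)}+k\gamma_i(T)\Big).
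\]

It remains to show that $\E Y(\zeta^\circ)\le CT\ell^{-1/10}\log\ell$. Decompose $[0,w)$ into dyadic intervals according to the binary expansion of $w$. The interval $I=[2p2^y,(2p+1)2^y)$ occurs exactly when $w\in I'=I+2^y$. Let $Z_I$ be the sum of $\zeta^\circ$ over the blocks in $I$, and let $r=2^y\ell$. Then $Z_I$ is paired with $\sum_{w\in I',w<W}f_w$, the occupation measure of a stretch of at most $r$ steps. The pairing is bounded in absolute value by the mean, at the starting point of that stretch, of
\[
\psi_I(j)=\sup_{g\in\calS_r(j)}|\lan g,Z_I\ran|.
\]
With $z=G_rZ_I$ we have $Z_I=Rz+r^{-1}Pz$. Optional stopping gives $\psi_I(j)\le3\E^S\max_{s\le r}|z(S_s)|$, for the walk started at $j$. Lemma \ref{lem-conc}, applied to a state so large that no station empties, then gives
\[
\E\exp(\psi_I(j)/(3\sigma(r)))\le2(r+1).
\]
For fixed $y$ there are at most $T/r$ relevant intervals. Their vectors $\psi_I$ are independent, and the starting times of the stretches form a $2r$-chain. By Lemma \ref{lem-chain}, they contribute at most $C(T/r)\sigma(r)\log r$ to $\E Y(\zeta^\circ)$. Summing over $y\ge0$ proves the claim. Finally, \eqref{fluidmean} follows by integrating over $k$ and using \eqref{green}.
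\qed

\subsection{Proof of Lemma \ref{lem-one} (A one-sided estimate in time)}\label{s33}

We first show that high density forces little idleness, and low density forces much.

\begin{lemma}\label{lem-const}
\begin{itemize}
\item[(a)] For every $\eps>0$ there are $\kappa\ge1$ and $T_\eps$ such that $H_T(\kappa\one)\le\eps T\one$ for $T_\eps\le T\le n^3$.
\item[(b)] For every integer $\alpha\ge1$ there is an integer $W_\alpha$ such that, for $\ell\ge W_\alpha$ and all $\mu_0$, $i$ and $g\in\calS_\ell(i)$,
\[
F_{W_\alpha,i}\ge\lan g,\alpha\one-\mu_0\ran.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Run \eqref{rec} from $\mu_0=2\ell\one$. A station can idle in the first block only if it starts with fewer than $\ell$ jobs, so $H_\ell(\mu_0)\le\ell e^{-\ell/4}\one$. By the upper bound in \eqref{maxp} with $u=H_\ell(\mu_w)$, the largest coordinate of $H_\ell(\mu_w)$ is nonincreasing in $w$. By \eqref{fluidmean} and Lemma \ref{lem-dec},
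\[
H_{T,i}(2\ell\one)\le Te^{-\ell/4}+CT\ell^{-1/10}\log\ell+\ell+CT^{9/10}.
\]
Choose $\ell$ large, put $\kappa=2\ell$, and then choose $T_\eps$ large.

(b) Let $r_0=4\alpha+1$ and $p=4^{-4\alpha}/2$. Let $W=W_\alpha$ be a multiple of $8$ with $W\ge64\alpha r_0/p$. For $0\le r\le\ell$ put $f(w\ell+r)=F_w+H_r(\mu_w)$. This function is nondecreasing, and $\mu_0+Rf(w\ell+r)$ is the mean state after $r$ rounds from the Poisson initial condition with means $\mu_w$.

Suppose that this mean is at most $2\alpha$ at station $j$ and time $s=w\ell+r$, where $r\le\ell-r_0$. With probability at least $1/2$ the queue at $j$ is at most $4\alpha$. In each round, given the past, no job arrives at $j$ with probability at least $(1-1/d)^d\ge1/4$, where $d\ge2$ is the degree. Hence
\begin{equation}\label{loc}
f_j(s+r_0)-f_j(s)\ge p.
\end{equation}

Let $\bar f$ be the average of $f(s)$ over $0\le s<W\ell$, and suppose that $(\mu_0+R\bar f)_j<\alpha$. Then the mean queue at $j$ is at most $2\alpha$ at half of these times or more. At least $W\ell/8$ of those times precede $3W\ell/4$ and satisfy $r\le\ell-r_0$. By \eqref{loc}, $f_j(s)\ge pW\ell/(8r_0)$ for $s\ge7W\ell/8$, and so $\bar f_j\ge\alpha\ell$.

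Thus every vertex satisfies $R\bar f\ge\alpha-\mu_0$ or $\bar f\ge\alpha\ell$. Let $N\le\ell$ be the stopping time defining $g$. Let $N'$ be the minimum of $N$ and the first time at which $\bar f(S_s)\ge\alpha\ell$. Optional stopping gives
\[
F_{W,i}\ge\bar f_i=\E^S\Big[\sum_{s<N'}R\bar f(S_s)+\bar f(S_{N'})\Big]\ge\E^S\sum_{s<N}(\alpha-\mu_0(S_s)).
\qedhere
\]
\end{proof}

\noindent{\bf Proof of Lemma \ref{lem-one}.}
Take $\kappa$ from Lemma \ref{lem-const}(a) for $\eps/2$, and let $\alpha=\lceil6\kappa/\eps\rceil$ and $C_\eps=\max(W_\alpha,\lceil T_{\eps/2}\rceil)$. Write $\Gamma_w=\Gamma_\ell(\mu_w)$ and $K_w=K_\ell(\mu_w)$. Define probability vectors by $m_W=e_i$ and $m_w=m_{w+1}K_w$.

Apply \eqref{cvx} with $\mu'=\kappa\one$, and use $\mu_w\ge RF_w$. This gives
\[
F_{w+1}\le K_wF_w+\tfrac12\eps\ell\one+\kappa\Gamma_w\one.
\]
Iterating, $\eps W\ell\le\frac12\eps W\ell+\kappa\sum_{w<W}\lan m_{w+1},\Gamma_w\one\ran$. So some $w_0<W$ satisfies
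\begin{equation}\label{steps}
\lan m_{w_0+1},\Gamma_{w_0}\one\ran\ge\eps\ell/(2\kappa).
\end{equation}

Put $u_w=F_{w+W_\alpha-1}-F_w$. Apply Lemma \ref{lem-const}(b) to the recursion started from $\mu_{w_0}$, with $g$ a row of $\Gamma_{w_0}$. Together with \eqref{cvx}, this gives
\[
u_{w_0+1}\ge F_{w_0+W_\alpha}-F_{w_0}-\ell\one\ge\alpha\Gamma_{w_0}\one-2\ell\one.
\]
By \eqref{steps}, $\lan m_{w_0+1},u_{w_0+1}\ran\ge\ell$. Finally, $\mu_{w+W_\alpha-1}=\mu_w+Ru_w$, so the lower bound in \eqref{maxp} gives $u_{w+1}\ge K_wu_w$. Hence $u_{W,i}\ge\lan m_{w_0+1},u_{w_0+1}\ran\ge\ell$.
\qed

\subsection{Proof of Lemma \ref{lem-reg} (Changing the clock)}\label{s34}

Constants here may depend on $\rho'$. Write $\tau=\tau_T$ and $\theta=\theta^T$.

(a) Let $\alpha=\lceil\rho'\rceil+1$ and $\ell=\lfloor\tau/W_\alpha\rfloor$. Lemma \ref{lem-const}(b), with $\mu_0=x$ and $g=\sum_{s<\ell}P^se_i$, gives $F_{W_\alpha}\ge\ell\one$. By \eqref{fluidmean}, $u:=\Lambda_\tau(x)\ge c\tau\one$ when $T_*$ is large.

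Delay the sprinklings $\theta$ by $\tau$ rounds, and apply the Markov property at time $\tau$. Using in turn Lemma \ref{lem-resp}(c), Lemma \ref{lem-dec} with Jensen's inequality, and \eqref{maxp} with Lemma \ref{lem-dec}, we get
\begin{align*}
\Lambda_{s+\tau}(x;\theta)&\ge u+\E\Lambda_s(X(\tau);\theta)-|\theta|\tau\one\\
&\ge u+H_s(x+Ru;\theta)-(\sigma(T)+|\theta|\tau)\one\\
&\ge\Lambda_s(x;\theta)+(c\tau-\sigma(T)-|\theta|\tau)\one.
\end{align*}
This proves (a) with $\eps_0=c/2$.

(b) We use the parameters \eqref{param}. The main step is to dominate the network, read on a shifted clock, by the sprinkled one.

\medskip\noindent\emph{The coupling.}
Fix $0\le r\le\tau$, and start two networks from $x$. The first runs $r$ ordinary rounds, and we denote by $\tilde X(s)$ its state $s$ rounds later. The second, $X'$, receives the sprinklings $\theta$. For $0\le s<qh$, round $r+s$ of the first and round $s$ of the second use the same labels and the same blocked set. This set is random. Independently for each round, with probability $1/\tau$ each station is blocked independently with probability $1/2$, and otherwise no station is blocked. The blocking lets surplus jobs of the two networks meet when they would otherwise exchange places. We claim that
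\begin{equation}\label{dom}
\tilde X(qh)\le X'(qh)\qquad\text{w.o.p.}
\end{equation}

Let $\Delta=\tilde X-X'$ and $A=\Delta^+$. The total $|A|$ never increases. Let $\tilde L,\tilde Z$ be the idleness and noise of the first network, including its first $r$ rounds, and let $L',Z',J$ refer to the second. Put
\[
u(s)=\tilde L(s)-L'(s),\qquad \bar u(s)=\Lambda_s(x)-\Lambda_s(x;\theta),\qquad \bar J(s)=\E J(s).
\]
By monotonicity, $\bar u$ is nondecreasing and $R\bar u(s)-\bar J(s)\le0$. The latter vector is the difference between the mean states without and with sprinkling.

W.o.p.\ at most $\tau$ rounds involve blocking. Condition on the blocked sets and apply Lemmas \ref{lem-conc} and \ref{lem-resp}(d), noting that $\la^2\sigma(T)\le\tau$. It follows that, w.o.p., all coordinates of
\begin{equation}\label{flat}
u(s)-\bar u(s)\quad\text{and}\quad N(s):=G_T\big(\tilde Z(s)-Z'(s)-J(s)+\bar J(s)\big)
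\end{equation}
are at most $C\tau$ in absolute value, for all $s\le qh$. Call this the good event. Every quantity below is bounded by a polynomial in $n$ and in the number of jobs. So the complement of the good event contributes negligibly to expectations.

\medskip\noindent\emph{One window.}
Let $s_0$ be a sprinkling time and $s_1=s_0+h$. Quantities at time $s_1$ are taken before the next sprinkling. Let $Y$ be the state of the sprinkled, unblocked network just before the sprinkling at $s_0$. For a fixed station $j$, let $\phi(z)$ be the mean of $\Lambda_{h,j}$ at $Y$ plus independent Poisson$(z)$ numbers of jobs. This is a convex nonincreasing function of $z$. Regularity gives $\phi(\beta)\ge\eps_0h/4$. Lemma \ref{lem-const}(a) gives a constant $\kappa$ with $\phi(\kappa)\le\eps_0h/8$. Hence
\begin{equation}\label{gain}
\bar u_j(s_1)-\bar u_j(s_0)\ge\phi(0)-\phi(\beta)\ge\frac\beta\kappa(\phi(0)-\phi(\kappa))\ge c\beta h.
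\end{equation}

Write $G=G_T$, let $\gamma$ be its diagonal, viewed as a vector, and define
\[
v(s)=u(s)-\bar u(s_0)+N(s),\qquad y(s)=v(s)-\gamma+C_1\tau\one,\qquad s_0\le s\le s_1.
\]
By \eqref{green}, \eqref{flat} and \eqref{gain}, we can choose $C_1$ so that on the good event
\begin{equation}\label{y}
y(s)\ge6\tau\one,\qquad y(s_0)\le C\tau\one,\qquad y(s_1)\ge c\beta h\one.
\end{equation}
Also, by \eqref{eq}, on the good event
\begin{equation}\label{Rv}
Rv(s)=\Delta(s)-\big(R\bar u(s_0)-\bar J(s_0)\big)-T^{-1}PN(s)\ge\Delta(s)-C(\tau/T)\one.
\end{equation}

Consider one round. Let $a$ indicate the stations that send only in the first network, and $b$ those that send only in the second. Thus $a\le A$ and $b\le\Delta^-$. Put $\zeta^a=\sum_ja_j(e_{\xi_j}-Pe_j)$, and define $\zeta^b$ likewise. After the round, the two surpluses have moved to
\[
\hat A=A-Ra+\zeta^a,\qquad \hat A^-=\Delta^--Rb+\zeta^b.
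\]
Then $A(s+1)=\hat A-\hat A\wedge\hat A^-$ and $v(s+1)=v(s)+b-a+G(\zeta^a-\zeta^b)$.

Condition on the past and on the blocked set. Then $\zeta^a$ and $\zeta^b$ are independent and centered. Since $(P^2G)(j,j)\ge\gamma_j-1$,
\[
\E\lan\zeta^a,G\zeta^a\ran=\sum_ja_j\big((P\gamma)_j-(P^2G)(j,j)\big)\le|a|-\lan a,R\gamma\ran.
\]
Using also $\lan A,b\ran=\lan a,b\ran=0$ and $|\hat A|=|A|$, we obtain
\[
\E\lan\hat A,y(s+1)\ran\le\lan A,y(s)\ran-\lan a,Rv(s)\ran-\lan A,a\ran+\lan a,Ra\ran+|a|+\lan a,Pb\ran.
\]
Now $\lan a,Ra\ran\le|a|\le\lan A,a\ran$. Whenever \eqref{Rv} holds, $\lan a,Rv\ran\ge|a|-C(\tau/T)|a|$, and therefore
\begin{equation}\label{drift}
\E\lan\hat A,y(s+1)\ran\le\lan A,y(s)\ran+C(\tau/T)|A|+\lan a,Pb\ran.
\end{equation}

The last term is paid for by cancellations. Let $a^\circ\ge a$ and $b^\circ\ge b$ be the indicators that would arise without blocking, and now average over the blocked set as well. A station $j$ with $a^\circ_j=1$ is blocked with probability $1/(2\tau)$. Given this, it receives a job counted by $b$ with probability at least $1-e^{-(Pb^\circ)_j/2}\ge(Pb^\circ)_j/3$. When both events occur, $(\hat A\wedge\hat A^-)_j\ge1$. So
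\[
6\tau\,\E|\hat A\wedge\hat A^-|\ge\lan a^\circ,Pb^\circ\ran\ge\lan a,Pb\ran.
\]
Combining this with \eqref{drift} and the first bound in \eqref{y}, we have, up to a negligible error,
\[
\E\lan A(s+1),y(s+1)\ran\le\E\lan A(s),y(s)\ran+C(\tau/T)\E|A(s_0)|.
\]
Sum over the window and use the other two bounds in \eqref{y}. Up to a negligible error,
\[
c\beta h\,\E|A(s_1)|\le C\tau\,\E|A(s_0)|.
\]
Since $\tau/(\beta h)\le C\la^2T^{-0.01}\le C/\la$, each window at least halves $\E|A|$, up to a negligible error. As $|A(0)|\le\rho'n$ and $q\ge\la^2$, this proves \eqref{dom}.

\medskip\noindent\emph{Averaging over the shift.}
Let $\tau'=\tau_{T'}$. Let $\theta'$ be $\theta^{T'}$ started at time $T-T'$, and let $\theta'_r$ be $\theta'$ advanced by $r$ rounds. Fix a station and a window $[s,s+\tau']\subset[T-T',T]$. We omit the station and $x$ from the notation, and put
\[
\Theta=\Lambda_{s+\tau'}(\theta')-\Lambda_s(\theta'),\qquad f(r)=\Lambda_{s+\tau'-r}(\theta+\theta'_r).
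\]
After the coupling period, continue the two networks with common labels and common sprinkled jobs. These follow $\theta'$ on the clock of the first network and $\theta'_r$ on that of the second. By \eqref{dom}, w.o.p.\ the first network is idle whenever the second is. By Lemma \ref{lem-resp}(d), removing the blocking changes each mean increment by at most $T/\tau$. Using Lemma \ref{lem-resp}(c) for the second inequality,
\[
\Theta\ge f(r)-\Lambda_{s-r}(\theta+\theta'_r)-3T/\tau\ge f(r)-f(r+\tau')-|\theta'|\tau'-3T/\tau.
\]
Let $p=\lceil\tau/\tau'\rceil$, and average over $r=0,\tau',\dots,(p-1)\tau'$. By Lemma \ref{lem-resp}(c) and regularity,
\[
f(0)-f(p\tau')\ge\Lambda_{s+\tau'}(\theta)-\Lambda_{s+\tau'-p\tau'}(\theta)-|\theta'|T'\ge\eps\tau-|\theta'|T'.
\]
We conclude that
\[
\frac\Theta{\tau'}\ge\eps-\frac{\tau'}\tau-\frac{|\theta'|T'}\tau-|\theta'|-\frac{3T}{\tau\tau'}\ge\eps-CT^{-0.009}.
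\]

Finally, apply Lemma \ref{lem-conc} under the protocol $\theta'$, with the conditional Jensen inequality. W.o.p., conditioning on the past up to the start of $\theta'$ changes the mean idleness in the window by at most $2\la^2\sigma(T)\le CT^{-0.01}\tau'$. A union bound over stations and windows proves (b).
\qed

\subsection{Proof of Theorem \ref{th1}}\label{s35}

It suffices to fix $\eta\in(0,1/10]$, a station $i$ and a time $t\ge1$, and to show that $X_i(t)\le C\la^{1+2\eta}$ w.o.p. Here constants may depend on $\rho$ and $\eta$. Write $\nu=\nu_i$.

By the Markov property we may assume that either $t=n^3$, or $t<n^3$ and $X(0)\le\rho\one$. In both cases $X(0)$ satisfies the hypothesis of Lemma \ref{lem-reg}(a) for $T=t$, with $\rho'$ a constant multiple of $\rho$. In the first case this follows from \eqref{green}, which gives $\sum_{s<u}P^sX(0)\le C\rho(n\sqrt u+u)\one$.

Set $\ell=\lceil\la^{\eta/2}\rceil$ and $\delta=\la^{-\eta/25}$, and apply Lemma \ref{lem-fluid} with $k=\la^{1+\eta/4}$. If $T\le n^3$ and $\nu(T)\ge\la^{1+\eta}$, then from any initial state $x$, w.o.p.,
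\begin{equation}\label{approx}
|L_i(s)-F_{\lfloor s/\ell\rfloor,i}|\le\delta T\quad\text{and}\quad|L_i(s)-\Lambda_{s,i}(x)|\le3\delta T,\qquad s\le T,
\end{equation}
where the recursion starts from $x$. The second bound follows from the first by taking expectations.

We show that there are a constant $\eps>0$ and a deterministic $D\le\la^{300}$ such that
\begin{equation}\label{goal}
\la^{1+\eta}\le\nu(D)\le2\la^{1+2\eta},\qquad L_i(t+D)-L_i(t)\ge\eps D\quad\text{w.o.p.}
\end{equation}

Suppose first that $\nu(t)\le\la^{1+2\eta}$. Let $D$ be the least integer $D\ge t$ with $\nu(D)\ge\la^{1+2\eta}$. Then $\nu(D)\le\la^{1+2\eta}+1$, and $D\le\la^4$ by \eqref{green}. In particular $t<n^3$, so $X(0)\le\rho\one$. By Lemma \ref{lem-reg}(a), $X(0)$ is $(\eps_0,t+D)$-regular. Thus the mean idleness in $[t,t+D]$ is at least $\eps_0D/2$, and \eqref{goal} follows from \eqref{approx}.

Suppose now that $\nu(t)>\la^{1+2\eta}$. Start from Lemma \ref{lem-reg}(a) with $T=t$, and apply Lemma \ref{lem-reg}(b) for as long as the scale is at least $\la^{300}$. There are $O(\log\la)$ steps, and each loses at most $\la^{-3/2}$. We obtain a deterministic $T_0<\la^{300}$ such that $X(t-T_0)$ is $(\eps_0/2,T_0)$-regular w.o.p. Either $T_0=t$ or $T_0\ge\la^{291}$, so in both cases $\nu(T_0)>\la^{1+2\eta}$.

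Define $T_{j+1}=\lceil T_j\la^{-\eta/40}\rceil$, and let $j_*$ be the last index with $\nu(T_j)\ge\la^{1+\eta}$. Since $\nu(T)/T$ is nonincreasing, $j_*\ge1$ and $\nu(T_{j_*})\le\la^{1+2\eta}$. Moreover, $j_*$ is bounded by a constant depending only on $\eta$. Put
\[
D_j=T_j\quad(1\le j\le j_*),\qquad D_0=T_0-\sum_{1\le j<j_*}T_j\ge T_0/2.
\]
Consider consecutive windows of lengths $D_0,\dots,D_{j_*}$, beginning at time $t-T_0$. The last one begins at time $t$. By regularity and \eqref{approx}, w.o.p.\ station $i$ is idle for at least $\eps_0D_0/8$ rounds of the first window.

Suppose that w.o.p.\ it is idle for at least $\eps D_j$ rounds of window $j<j_*$. Start the recursion from the state at the beginning of that window, and use \eqref{approx} with horizon $2D_j$. With $W=\lfloor D_j/\ell\rfloor$, w.o.p.\ $F_{W,i}\ge\eps W\ell/2$. Hence $F_{w,i}\ge\eps w\ell/6$ for $W\le w\le3W$. By Lemma \ref{lem-one}, $F_{w,i}$ increases by at least $\ell$ in every $C_{\eps/6}$ consecutive blocks of this range. By \eqref{approx} again, w.o.p.\ the idleness in window $j+1$ is at least
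\[
\frac{D_{j+1}}{2C_{\eps/6}}-4\delta D_j\ge\frac{D_{j+1}}{4C_{\eps/6}},
\]
because $\delta\la^{\eta/40}\to0$. After boundedly many such steps we obtain \eqref{goal} with $D=D_{j_*}$.

It remains to pass from idleness to queue length. By \eqref{goal} and \eqref{approx}, w.o.p.\ $\Lambda_{D,i}(X(t))\ge\eps D/2$. Choose $\kappa$ from Lemma \ref{lem-const}(a) for $\eps/4$. Let $x$ be any state with $x_i\ge4\kappa\nu(D)$, and let $g=-\nabla H_{D,i}(x_ie_i)\in\calS_D(i)$. Monotonicity, Lemma \ref{lem-dec}, \eqref{cvx} and the last bound in \eqref{Sprop} give
\[
\Lambda_{D,i}(x)\le H_{D,i}(x_ie_i)\le H_{D,i}(\kappa\one)+\kappa|g|-x_ig_i\le\eps D/4.
\]
Therefore, w.o.p., $X_i(t)<4\kappa\nu(D)\le8\kappa\la^{1+2\eta}$.
\qed

\end{document}
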